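\documentclass[onecolumn,11pt]{revtex4}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Bound States at Threshold in Coulomb Systems with Neutral Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the eigenvalues of an $N$--particle Hamiltonian with Coulomb and short--range forces are absorbed at the lowest threshold. The statistics and the number of fragments are arbitrary. The fragments may be neutral, and they may be bound only at their own thresholds. To the threshold we attach a number $\mu$, the Hardy constant of the relative motion of the fragments under their charge--dipole interaction. If no fragments attract by their net charges and no subsystem is resonant, then absorption holds, stably under short--range perturbations, if and only if $\mu>1$. In that case the moments of order $p<2\sqrt\mu-2$ stay bounded, and this exponent is optimal. Without dipole moments the only obstruction to absorption is the emission of a neutral cluster in an $s$ wave.
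\end{abstract}

\maketitle

\section{Introduction}

An eigenvalue that reaches the bottom of the continuum is called absorbed if its eigenfunction stays localized and survives as a bound state at threshold. In \cite{gridnev} Gridnev proved absorption, for any statistics, when the threshold corresponds to two strictly bound clusters with non--zero charges of equal sign. The two--electron atom had been treated in \cite{hos}, and ions that can lose several electrons at no cost were treated later in \cite{bfls,hjl}. All these results rest on the Coulomb barrier. Without a barrier two situations have been analyzed. One is a two--cluster threshold, see \cite{ks} for short--range forces and \cite{sw} for Coulomb forces, including the charge--dipole term. The other is the decay into $N$ free particles under short--range forces \cite{g3,gN,bbv}. None of this covers three or more fragments of which some are composite and some neutral, as in a two--neutron halo nucleus. There one has the predictions of cluster models \cite{fjr}.

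We give a necessary and sufficient condition that applies to all these thresholds, provided that the subsystems are not resonant. The use of a Hardy constant in Agmon's weighted estimates comes from \cite{bbv}, and cut--offs with a small localization error go back to \cite{vz}. The proof of necessity uses a three--annulus argument of the kind known in geometric analysis \cite{lsimon}.

Let $X$ be the space of configurations of $N$ particles in $\mathbb R^3$ with the center of mass at the origin, normed by $|x|^2=2\sum m_i|x_i|^2$. The Hamiltonian is
\begin{equation}
H(Z)=-\Delta+\sum_{i<j}V_{ij}(Z),\qquad V_{ij}(Z)=U_{ij}(Z;x_i-x_j)+\frac{q_i(Z)q_j(Z)}{|x_i-x_j|}.
\end{equation}
The parameter $Z$ runs through a sequence $Z_k$ and its limit $Z_\infty=Z_{cr}$. Quantities written without $Z$ or $k$ refer to $Z_{cr}$, and ``large $k$'' includes $k=\infty$. The particles may have spin, and $U_{ij}$ may be a Hermitian matrix acting on the spins of $i$ and $j$. Identical particles are bosons or fermions, and all Hamiltonians are restricted to states with these statistics. We write $\ax=(1+|x|^2)^{1/2}$, and $1_L$ for the characteristic function of $\{|x|<L\}$.

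For a set $C$ of particles let $H_C$ be the internal Hamiltonian, $E_C=\inf\sigma(H_C)$, $Q_C$ the net charge and $r_C$ the center of mass. For a partition $a$ into $\#a$ clusters put $E_a=\sum_{C\in a}E_C$. There is an orthogonal decomposition $x=\xi_a+r_a\in X^a\oplus X_a$, where $r_a$ is obtained by moving each particle to the center of mass of its cluster. We set $n_a=\dim X_a=3\#a-3$. The points of $X_a$ at which all $r_C$ are distinct form the set $X_a'$. By the HVZ theorem \cite{reed}, $E_C(Z)\le E_b(Z)$ for each partition $b$ of $C$, and the essential spectrum of $H(Z)$ starts at $E_{thr}(Z)=\min_{\#a\ge2}E_a(Z)$.

A \emph{break--up} is a partition with $\#a\ge2$ and $E_a=E_{thr}$ at $Z_{cr}$. It is \emph{open} if at most one of its clusters has non--zero charge at $Z_{cr}$. We impose the following requirements, in which $L^\infty_\infty$ denotes the bounded functions that vanish at infinity.
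\begin{itemize}
\item[R1] $|U_{ij}(Z;y)|\le\tilde U(y)$ with $\langle y\rangle^\lambda\tilde U\in L^2(\mathbb R^3)+L^\infty_\infty(\mathbb R^3)$. Here $\lambda=2$ if there is an open break--up, and $\lambda=1$ otherwise.
\item[R2] $U_{ij}(Z_k)\to U_{ij}(Z_{cr})$ in $L^2_{loc}$ and $q_i(Z_k)q_j(Z_k)\to q_i(Z_{cr})q_j(Z_{cr})$.
\item[R3] $Q_C(Z)Q_{C'}(Z)\ge0$ for all $Z$ and every break--up $\{C,C'\}$ into two clusters.
\end{itemize}
A cluster $C$ of any break--up forms a two--cluster break--up with its complement. By R3, $Q_C(Z)$ is therefore zero or has the sign of the total charge. Hence
\begin{equation}\label{sign}
Q_C(Z)Q_{C'}(Z)\ge0\quad\text{for all clusters $C,C'$ of any break--up.}
\end{equation}
In particular, if one break--up refines another, the pieces of a neutral cluster are neutral.

To keep track of angular momentum and parity we fix a compact group $\mathcal G$, possibly trivial. Each element acts by one orthogonal transformation of all positions and by a unitary on each spin. It is assumed to commute with all $V_{ij}(Z)$ and with the permutations of identical particles. A \emph{sector} is a set of irreducible representations of $\mathcal G$. A function lies in the sector if it has the right statistics and contains only these representations.

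For an open break--up $a$ let $\cK_a=\bigotimes_{C\in a}\ker(H_C-E_C)$, and let $P_a$ be the projection onto $\cK_a$, acting in $\xi_a$ and the spins. For all other partitions put $P_a=0$. The charge--dipole interaction is
\begin{equation}
\Phi_a(\xi,r)=\sum_{C\ne C'}Q_{C'}\,\frac{d_C\cdot(r_{C'}-r_C)}{|r_C-r_{C'}|^3},\qquad d_C=\sum_{i\in C}q_i(x_i-r_C).
\end{equation}
Lemma~\ref{l:theta} and (\ref{coul}) below show that $\hat\Phi_a(r)=P_a\Phi_aP_a$ is a bounded operator on $\cK_a$ for $r\in X_a'$. Let $\cM$ be the space of families $f=(f_a)$, indexed by the open break--ups, with $f_a\in L^2(X_a;\cK_a)$ and with two symmetry properties. Each $f_a$ contains only representations from the sector. A permutation $\pi$ of identical particles takes $f_a$ into $\pm f_{\pi a}$, with the sign given by the statistics. Let $\cD\subset\cM$ consist of the families in which every $f_a$ is in $H^1$ and has compact support in $X_a'$. The \emph{Hardy constant} of the sector is
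\begin{equation}\label{mu}
\mu=\inf_{0\ne f\in\cD}\frac{h(f)}{\|f/|r|\|^2},\qquad h(f)=\sum_ah_a(f_a),\qquad h_a(f_a)=\int_{X_a}\bigl[\|\nabla f_a\|^2+(f_a,\hat\Phi_af_a)\bigr]dr,
\end{equation}
with $\mu=\infty$ if $\cD=\{0\}$. It is given explicitly by (\ref{explicit}) when $\hat\Phi_a=0$.

A cluster $C$ of an open break--up can be treated as a system of its own, with $E_C(Z)$ in place of $E_{thr}(Z)$. Its break--ups are the partitions $b$ of $C$ with $\#b\ge2$ and $E_b=E_C$. They satisfy (\ref{sign}), so $C$ has its own Hardy constants. A \emph{virtual level} of $C$ is a non--zero solution $\phi\in H^1_{loc}$ of $H_C\phi=E_C\phi$ with the right statistics and with $\phi/\langle\xi\rangle\in L^2$. The last requirement excludes resonances.
\begin{itemize}
\item[R4] For every cluster of an open break--up, the Hardy constant over all states is positive, and all virtual levels lie in a sector whose Hardy constant exceeds $1$.
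\end{itemize}
R4 holds for a strictly bound cluster, and for any cluster that has no open break--up. It also allows clusters that are unbound or are bound exactly at their own threshold.

As in \cite{gridnev}, we say that a sequence $\psi_k$ \emph{spreads} if $\inf_R\limsup_k\|(1-1_R)\psi_k\|>0$. Bounded real functions $W_k$ of $|x|$, $k\le\infty$, form an \emph{admissible perturbation} if $|x|^2W_\infty\to0$ at infinity and $\sup_x\ax^2|W_k-W_\infty|\to0$. The basic case is $W_k=0$.

\begin{theorem}\label{th:main}
Assume R1--R4 and fix a sector.

(a) Let $\mu>1$ and let $W_k$ be admissible. Let $\psi_k$ be normalized eigenfunctions of $H(Z_k)+W_k$ in the sector, with eigenvalues at most $E_{thr}(Z_k)$. Then
\[
\limsup_{k\to\infty}\bigl\||x|^s\psi_k\bigr\|<\infty\qquad(0\le s<\sqrt\mu-1),
\]
and $\psi_k$ does not spread. If the eigenvalues tend to $E_{thr}$, a subsequence converges in norm to a bound state of $H+W_\infty$ with energy $E_{thr}$.

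(b) Let $\mu\le1$. Then for some admissible $W_k$ there is a spreading sequence of normalized eigenfunctions of $H+W_k$ in the sector, whose eigenvalues tend to $E_{thr}$ from below. If $0<\mu<1$, the $W_k$ can be taken to be multiples of one function $1_L$.

(c) Let $1<\mu<\infty$ and $s>\sqrt\mu-1$. Then for some multiple $W$ of some $1_L$, the operator $H+W$ has a bound state $\psi$ in the sector with energy $E_{thr}$ and $|x|^s\psi\notin L^2$.
\end{theorem}

The proof is completed in Sec.~\ref{s:proof}. Under the hypotheses of \cite{gridnev} there is no open break--up, so R4 is void and $\mu=\infty$. Our R2 follows from the assumptions made there, as one sees by moving all but two particles far away. Thus part (a) contains the main theorem of \cite{gridnev}, and it needs neither the gap condition nor the exponential bound imposed there. R4 is also automatic whenever all break--ups have two clusters.

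Neither R3 nor R4 can simply be deleted. An attractive Coulomb tail produces a spreading Rydberg series. For three uncharged distinguishable particles with one resonant pair, (\ref{mu}) gives $\mu=4$, and yet there is no square integrable ground state at threshold \cite{g3}. We do not obtain a criterion for systems with resonant subsystems.

\section{Lower Bound on the Hamiltonian at Large Distances}\label{s:lower}

Let $\cE_k$ be the quadratic form of $H(Z_k)-E_{thr}(Z_k)$, and let $\cE^a_k$ be the form of $\sum_{C\in a}[H_C(Z_k)-E_C(Z_k)]$ on $X^a$. A function on $X^a$ is called \emph{proper} if it is in $H^1$ and has the right statistics inside each cluster. On proper functions $\cE_k^a\ge0$. Constants $c$ do not depend on $k$.

By R1 and R2 the potentials are infinitesimally form bounded, uniformly in $k$, so that
\begin{equation}\label{h1}
\|w\|_{H^1}^2\le2\cE^a_k(w)+c\|w\|^2 ,
\end{equation}
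and likewise for $\cE_k$. For $F\in L^2+L^\infty_\infty$ the Sobolev inequality gives
\begin{equation}\label{far}
\int_{|x_i-x_j|>\rho}|F(x_i-x_j)||w|^2\le o(1)\|w\|^2_{H^1}\qquad(\rho\to\infty).
\end{equation}
Hence $V_{ij}(Z_k)\to V_{ij}$ in norm as forms on $H^1$, and $E_C(Z_k)\to E_C$. We use the IMS formula \cite{cfks} in two versions. If $\sum J_i^2=1$, then $\sum\cE_k(J_iu)=\cE_k(u)+\sum\||\nabla J_i|u\|^2$. If $\chi$ is real, Lipschitz and compactly supported, and $[H(Z_k)-E_{thr}(Z_k)]\phi=g$ near its support, then
\begin{equation}\label{ims}
\cE_k(\chi\phi)=\||\nabla\chi|\phi\|^2+\mathrm{Re}\,(\chi^2\phi,g).
\end{equation}

\begin{lemma}\label{l:mult}
Let $g$ be real, Lipschitz and invariant under permutations of identical particles inside the clusters of $a$, with $|g|\le M$. Then for proper $w$ and $\gamma>0$
\[
\cE^a_k(gw)\le(1+\gamma^{-1})M^2\cE^a_k(w)+(1+\gamma)\||\nabla g|w\|^2 .
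\]
\end{lemma}
\begin{proof}
The function $\tilde g=[(1+\gamma^{-1})M^2-g^2]^{1/2}$ satisfies $|\nabla\tilde g|^2\le\gamma|\nabla g|^2$. Apply the IMS formula to $g,\tilde g$ and drop $\cE^a_k(\tilde gw)\ge0$.
\end{proof}

For $\xi\in X^a$ let $\Theta_a(\xi)=\min_b|\xi_b|$, where $b$ runs over $a$ and those of its refinements for which $E_b=E_a$. This function is $1$--Lipschitz and $\Theta_a\le|\xi|$. The next lemma replaces the exponential decay of the cluster states.

\begin{lemma}\label{l:theta}
For large $k$, all $M\ge1$ and all proper $w$,
\[
\|\min(\Theta_a,M)w\|^2\le c\bigl[\|w\|^2+M^2\cE^a_k(w)\bigr].
\]
In particular $\|\Theta_a\varphi\|\le c\|\varphi\|$ for $\varphi\in\cK_a$.
\end{lemma}
\begin{proof}
Take Lipschitz functions with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Consider the graphs whose edges join particles in a common cluster of $a$. For each graph multiply the factors $\chi(|x_i-x_j|/\ell)$ over its edges and $\tilde\chi(|x_i-x_j|/\ell)$ over the other pairs in a common cluster. Let $J_b^2$ be the sum of the squares of these products over the graphs whose components form the partition $b$. Then $\sum J_b^2=1$, $|\nabla J_b|\le c/\ell$, and $J_b$ is invariant under permutations inside the clusters of $b$. On its support $|\xi_b|\le L:=c\ell$, and the pairs separated by $b$ but not by $a$ are at distance at least $\ell$.

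Suppose that $w=0$ where $\Theta_a\le L$. Then $J_bw=0$ unless $E_b>E_a$. By (\ref{far}), as $\ell\to\infty$,
\[
\cE^a_k(J_bw)\ge[E_b(Z_k)-E_a(Z_k)]\|J_bw\|^2-o(1)\|J_bw\|^2_{H^1}.
\]
By (\ref{h1}) and the IMS formula we can fix $\ell$ so that $\|w\|^2\le c\,\cE^a_k(w)$ for all such $w$ and large $k$. For general $w$ apply this to $gw$ with $g=\min\{(\Theta_a-L)_+,M\}$ and use Lemma~\ref{l:mult}. The last claim follows as $M\to\infty$.
\end{proof}

Let $I_k(\xi,r)$ be the Coulomb part of the interaction between the clusters of $a$ at $Z_k$. Let $\Gamma\subset X_a'$ be a compact set of unit vectors. If $r/|r|\in\Gamma$ and $|\xi|\le\delta|r|$ with small $\delta$, then the distances between particles of different clusters are comparable to $|r|$, and $|\nabla I_k|\le c|r|^{-2}$. For an open break--up we have in this region
\begin{equation}\label{coul}
I_k\ge-c\,\Theta_a|r|^{-2},\qquad |I_\infty|+|\Phi_a|\le c\,\Theta_a|r|^{-2}.
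\end{equation}
Indeed, take $b$ with $\Theta_a=|\xi_b|$ and move each particle to the center of mass of its $b$--cluster. This changes $I_k$ and $\Phi_a$ by at most $c|\xi_b||r|^{-2}$. Afterwards $I_k\ge0$ by (\ref{sign}). Also $I_\infty=\Phi_a=0$, because the pieces of the neutral clusters are neutral. The bound on $\Phi_a$ holds for all $\xi$, since $\Phi_a$ is linear in $\xi$.

We say that a cluster $C$ has \emph{property (P)} if there is $\alpha>1$ such that
\begin{equation}\label{P}
\int_{|\xi|>\rho}\frac{|w|^2}{|\xi|^2}\le c\bigl[\cE^C_k(w)+\rho^{-2\alpha}\|w\|^2\bigr]
\end{equation}
for large $k$, all $\rho\ge1$ and all proper $w$. Here $\cE^C_k$ is the form of $H_C(Z_k)-E_C(Z_k)$. Suppose that all clusters of $a$ have this property. Then (\ref{P}) holds on $X^a$ with $\cE^a_k$, because some cluster has internal coordinate of length at least $|\xi|/\sqrt N$. Summing over dyadic shells we get
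\begin{equation}\label{tight}
\int_{L<|\xi|<\rho}|w|^2\le c\bigl[\rho^2\cE^a_k(w)+L^{2-2\alpha}\|w\|^2\bigr]\qquad(1\le L<\rho).
\end{equation}
Together with (\ref{h1}) this makes the unit ball of $\cK_a$ compact, so $\dim\cK_a<\infty$.

\begin{lemma}\label{l:fiber}
Let $a$ be an open break--up whose clusters have property (P). Given $\Gamma$ and $\eta>0$, there is $\delta>0$ such that
\[
\tfrac12\cE^a_k(w)+(w,I_k(\cdot,r)w)\ge(P_aw,\hat\Phi_a(r)P_aw)+|r|^{-2}\bigl[\eta^{-1}\|(1-P_a)w\|^2-\eta\|w\|^2\bigr]
\]
for large $k$ and $|r|$, $r/|r|\in\Gamma$, and all proper $w$ supported in $|\xi|\le\delta|r|$.
\end{lemma}
\begin{proof}
Otherwise the inequality fails for normalized $w_n$ along sequences with $\delta_n\to0$, $k_n\to\infty$, $R_n=|r_n|\to\infty$ and $r_n/R_n\to\omega\in\Gamma$. Put $t_n=R_n^2\cE^a_{k_n}(w_n)$. Lemma~\ref{l:theta} gives $\|\Theta_aw_n\|^2\le c(1+t_n)$. By (\ref{coul}) the failure of the inequality implies $t_n/2-c(1+t_n)^{1/2}\le c$. Hence $t_n$ and $\|\Theta_aw_n\|$ are bounded. By (\ref{tight}),
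\[
\int_{|\xi|>L}|w_n|^2\le c(\delta_n^2+L^{2-2\alpha}).
\]
With (\ref{h1}) this yields a subsequence converging in norm to some $w$. We have $\cE^a(w)=0$, so $w\in\cK_a$ and $(1-P_a)w_n\to0$.

On $|\xi|\le L$, Taylor's formula gives $I_k(\xi,r)=I_k(0,r)+\Phi_a(\xi,r)+o(|r|^{-2})$ as $k,|r|\to\infty$, and $I_k(0,r)\ge0$ by (\ref{sign}). By (\ref{coul}) and the Schwarz inequality, the region $|\xi|>L$ contributes at least $-c(\delta_n+L^{1-\alpha})$ to $R_n^2(w_n,I_{k_n}w_n)$. Letting $n\to\infty$ and then $L\to\infty$ we obtain
\[
\liminf R_n^2(w_n,I_{k_n}w_n)\ge(w,\hat\Phi_a(\omega)w).
\]
The right side of the claimed inequality, multiplied by $R_n^2$, tends to $(w,\hat\Phi_a(\omega)w)-\eta$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l:lower}
Let all clusters of open break--ups have property (P), and let $\mu>0$. For each $\eps\in(0,1)$ there are $R$ and continuous functions $J_a\ge0$ on $X\setminus\{0\}$, $\#a\ge2$, homogeneous of degree zero and with $\sum J_a^2=1$, such that
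\begin{equation}\label{lower}
\cE_k(u)\ge\sum_a\Bigl[(1-\eps)h_a(P_aJ_au)+\eps^{-1}\bigl\|(1-P_a)J_au/|r_a|\bigr\|^2\Bigr]-\eps\bigl\|u/|x|\bigr\|^2
\end{equation}
for large $k$ and all $u\in H^1$ in the sector that vanish for $|x|<R$. The family $(P_aJ_au)$ belongs to $\cM$. On the support of $J_a$ one has $|\xi_a|\le|r_a|$, and $r_a/|r_a|$ lies in a compact set $\Gamma_a\subset X_a'$.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$ and put $\tau_a=|\xi_a|/|x|$. For $0<\delta<1/2$ let
\[
\theta(\tau)=\min\bigl\{\pi/2,\ \delta_*[(\delta/\tau)^\eta-1]_+\bigr\},\qquad\delta_*=2^{-1/\eta}\delta .
\]
Then $\theta=0$ for $\tau\ge\delta$, and $\theta=\pi/2$ for $\tau$ below some $\delta'>0$. In between $\tau|\theta'|=\eta(\theta+\delta_*)$ and $\delta_*\le\max(\theta,\tau)$. Since $|\nabla\tau_a|\le1/|x|$, the function $\theta_a=\theta(\tau_a)$ satisfies
\begin{equation}\label{grad}
|\nabla\theta_a|\le\eta\bigl(\pi|\xi_a|^{-1}\sin\theta_a+|x|^{-1}\bigr).
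\end{equation}

We choose $\delta=\delta_j$ for the partitions with $j$ clusters, successively for $j=2,\dots,N$, and put
\[
\Omega_j=\prod_{2\le\#b<j}\cos\theta_b,\qquad J_a=\Omega_{\#a}\sin\theta_a .
\]
On the support of $\Omega_j$ the $\tau_b$ with $\#b<j$ are bounded away from zero. For distinct $a,a'$ with $j$ clusters, the sets $X_a\setminus X_a'$ and $X_a\cap X_{a'}$ lie in the union of the $X_b$ with $\#b<j$. So for small $\delta_j$ the sets $\mathrm{supp}\,\Omega_j\cap\{\tau_a\le\delta_j\}$, $\#a=j$, are disjoint. On them $r_a/|r_a|$ stays in a compact set $\Gamma_a\subset X_a'$ that does not depend on $\delta_j$. We may decrease $\delta_j$ further as needed below. For $j=N$ we have $\theta_a=\pi/2$, and so $\sum J_a^2=1$. The $J_a$ are rotation invariant and are interchanged by permutations in the same way as the partitions. This gives the symmetry assertion.

Applying the IMS formula once for each $j$ and using (\ref{grad}) we get
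\begin{equation}\label{split}
\cE_k(u)\ge\sum_a\Bigl[\cE_k(J_au)-2\pi^2\eta^2\int_{\tau_a\ge\delta'_{\#a}}\frac{|J_au|^2}{|\xi_a|^2}\Bigr]-2N\eta^2\bigl\|u/|x|\bigr\|^2 .
\end{equation}
Fix $a$ and let $v=J_au$. Under integrals over $r$, norms and forms refer to the variable $\xi$. By R1, (\ref{far}) and (\ref{h1}), the $U_{ij}$ between different clusters contribute in absolute value at most
\[
\kappa\int\bigl[|r|^{-\lambda}\|v\|^2+\cE^a_k(v)+\|\nabla_rv\|^2\bigr]dr,
\]
where $\kappa\to0$ as $R\to\infty$. Hence
\[
\cE_k(v)\ge\int\Bigl[(1-\kappa)\bigl(\|\nabla_rv\|^2+\cE^a_k(v)\bigr)+\bigl(v,[E_a(Z_k)-E_{thr}(Z_k)+I_k-\kappa|r|^{-\lambda}]v\bigr)\Bigr]dr .
\]

If $a$ is not a break--up, then $E_a(Z_k)-E_{thr}(Z_k)$ is bounded away from zero and $|I_k|\le c/|r|$. If $a$ is a break--up that is not open, then $|r|I_k$ is bounded below by a positive constant when $\delta_{\#a}$ is small, by (\ref{sign}) and the gradient bound. In both cases the bracket in (\ref{split}) is at least $\eta^{-1}\|v/|r|\|^2$ for large $R$ and $k$.

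If $a$ is open, then (\ref{P}) bounds the integral term in this bracket by
\[
\int\bigl[\tfrac14\cE^a_k(v)+c(\delta'_{\#a}|r|)^{-2\alpha}\|v\|^2\bigr]dr,
\]
provided that $\eta$ is small. This smallness depends only on the constant in (\ref{P}). Now use Lemma~\ref{l:fiber}, the inequality $\|\nabla_rv\|\ge\|\nabla_rP_av\|$, and $\|\hat\Phi_a\|\le c|r|^{-2}$ over $\Gamma_a$. Since $\alpha>1$ and $\lambda=2$, for large $R$ and $k$ the bracket is at least
\[
(1-\kappa)h_a(P_av)+\eta^{-1}\bigl\|(1-P_a)v/|r|\bigr\|^2-2\eta\bigl\|v/|r|\bigr\|^2 .
\]
By radial cut--off, (\ref{mu}) applies to the family $(P_aJ_au)$, so $\sum h_a(P_aJ_au)\ge0$. As $|x|^2\le2|r|^2$ on the support of $v$, a small enough $\eta$ gives (\ref{lower}).
\end{proof}

Since $|r_a|\le|x|$, (\ref{lower}) and (\ref{mu}) yield a Hardy inequality. For each $\mu'<\mu$ there is $R$ such that, for large $k$,
\begin{equation}\label{hardy}
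\cE_k(u)\ge\mu'\bigl\|u/|x|\bigr\|^2\quad\text{for $u$ in the sector with $u=0$ on $|x|<R$.}
\end{equation}

\begin{lemma}\label{l:P}
Under R1--R4 every cluster of an open break--up has property (P).
\end{lemma}
\begin{proof}
We use induction on the size of the cluster $C$. A single particle needs no proof. If $C$ is replaced by one of its open break--ups, the result is again an open break--up of the whole system, by (\ref{sign}). So the clusters of the open break--ups of $C$ have property (P). The preceding proofs used about $E_{thr}(Z)$ only its continuity and the inequalities $E_a(Z)\ge E_{thr}(Z)$. They therefore apply to $C$, and (\ref{hardy}) holds for $\cE^C_k$ in every sector of $C$. Both sides of (\ref{P}) are additive over sectors, so we treat the sector given by R4 and its complement separately. Let $\chi$ be a smooth radial cut--off that vanishes for $|\xi|\le R$ and equals $1$ for $|\xi|\ge2R$.

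In the first sector choose $\alpha>1$, $\gamma>0$ and $\mu'$ in (\ref{hardy}) with $(1+\gamma)\alpha^2<\mu'$. For $\rho\ge2R$ put $g=\chi\min(|\xi|/\rho,1)^\alpha$. Then (\ref{hardy}) and Lemma~\ref{l:mult} give
\[
\mu'\bigl\|gw/|\xi|\bigr\|^2\le c\,\cE^C_k(w)+(1+\gamma)\alpha^2\bigl\|gw/|\xi|\bigr\|^2+c\rho^{-2\alpha}\|w\|^2 .
\]
This implies (\ref{P}). For $\rho<2R$ the inequality (\ref{P}) is trivial.

In the complementary sector we claim that $\|w/\langle\xi\rangle\|^2\le c\,\cE^C_k(w)$ for large $k$. Otherwise there are $w_n$ and $k_n\to\infty$ with $\|w_n/\langle\xi\rangle\|=1$ and $\cE^C_{k_n}(w_n)\to0$. By Lemma~\ref{l:mult} and (\ref{h1}) the $w_n$ are bounded in $H^1_{loc}$. By (\ref{hardy}) and Lemma~\ref{l:mult},
\[
\bigl\|\chi w_n/|\xi|\bigr\|^2\le o(1)+c\|1_{2R}w_n\|^2,
\]
so $\|1_{2R}w_n\|$ is bounded away from zero. A subsequence thus converges locally to some $\phi\ne0$ with $\phi/\langle\xi\rangle\in L^2$. The Schwarz inequality for the non--negative forms $\cE^C_{k_n}$ shows that $H_C\phi=E_C\phi$. So $\phi$ is a virtual level in the complementary sector, contrary to R4.
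\end{proof}

From now on R1--R4 are assumed. We measure the tail of a function by
\[
S_\phi(R)=\int_{|x|>R}|\phi|^2|x|^{-2}dx .
\]
By a \emph{solution} we always mean a locally $H^1$ weak solution in the sector with $\phi/\ax\in L^2$.

\begin{lemma}\label{l:agmon}
Let $0<s<s'$, and let $W$ be bounded and real. Suppose that $\cE_k(u)+(u,Wu)\ge s'^2\|u/|x|\|^2$ for all $u$ in the sector that vanish for $|x|<R$. If $\phi$ is a solution of $[H(Z_k)+W]\phi=E\phi$ in $|x|>R$ with $E\le E_{thr}(Z_k)$, then
\[
S_\phi(\rho R)\le c(s,s')\,\rho^{-2s}S_\phi(R)\qquad(\rho\ge1).
\]
\end{lemma}
\begin{proof}
For $\rho\ge2$ put $g=\chi(|x|/R)\min(|x|/R,\rho)^s$, where $\chi=0$ on $[0,3/2]$ and $\chi=1$ on $[2,\infty)$. Use (\ref{ims}) for $g$ times a cut--off at radius $T$. The extra error is $O(S_\phi(T))$ and vanishes as $T\to\infty$. We obtain
\[
s'^2\bigl\|g\phi/|x|\bigr\|^2\le\||\nabla g|\phi\|^2\le s^2\bigl\|g\phi/|x|\bigr\|^2+cS_\phi(R),
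\]
and the claim follows.
\end{proof}

\section{Slowly Decaying Solutions at Threshold}\label{s:slow}

In this section $Z=Z_{cr}$ and $\mu<\infty$. Except in Lemma~\ref{l:gamma}(a) we also assume $\mu>0$. Represent a family $f$ by $F$, where $f_a(r)=|r|^{1-n_a/2}F_a(t,\omega)$, $t=\ln|r|$ and $\omega=r/|r|$. For $f\in\cD$,
\begin{equation}\label{polar}
\bigl\|f/|r|\bigr\|^2=\int\|F(t)\|^2dt,\qquad h(f)=\int\bigl[\|F'(t)\|^2+\|A^{1/2}F(t)\|^2\bigr]dt .
\end{equation}
Here $A$ is the Friedrichs extension of $\bigoplus_a[-\Delta_\omega+\hat\Phi_a(\omega)+(n_a/2-1)^2]$, defined on the families on the unit spheres that have the symmetries of $\cM$ and are supported in the $X_a'$. Taking $F$ slowly varying in $t$ shows that $\inf\sigma(A)=\mu$. The right side of (\ref{polar}) extends $h$ to a closed form, which we again call $h$.

For $f\in\cM$ define a function in the sector by
\[
T_Rf=\sum_aR^{-n_a/2}f_a(\xi_a,r_a/R).
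\]
The operators $T_R$ are uniformly bounded. As $R\to\infty$, the $a$th term multiplied by a bounded continuous function $J(x/R)$, $x\ne0$, differs by $o(1)$ from the term built from $(J|_{X_a})f_a$. The sets $X_a'$ are disjoint, and hence $(T_Rf,T_Rg)\to(f,g)$. We say that $u_n\to f$ \emph{at scale} $R_n\to\infty$ if $\|u_n-T_{R_n}f\|\to0$.

\begin{lemma}\label{l:gamma}
(a) For $f\in\cD$ there are $u_R$ in the sector with $u_R\to f$ at scale $R$ and $R^2\cE(u_R)\to h(f)$. The supports of $u_R(R\,\cdot)$ lie within $o(1)$ of the supports of the $f_a$.

(b) Let $u_n$ lie in the sector and be supported in $c_1R_n\le|x|\le c_2R_n$, where $c_1>0$ and $R_n\to\infty$. Let $\|u_n\|$ and $R_n^2\cE(u_n)$ be bounded. Then a subsequence converges at scale $R_n$. If $u_n\to f$ at this scale, then $h(f)\le\liminf R_n^2\cE(u_n)$.

(c) The spectrum of $A$ is discrete.
\end{lemma}
\begin{proof}
(a) Choose $1/\alpha<\gamma<1$ and multiply the $a$th term of $T_Rf$ by a radial cut--off $\chi(|\xi_a|/R^\gamma)$. For large $R$ the terms then have disjoint supports. By (\ref{ims}) and (\ref{P}) their internal energy is $O(R^{-2\alpha\gamma})=o(R^{-2})$. By R1 and (\ref{far}) the $U_{ij}$ between clusters contribute $o(R^{-2})$. After multiplication by $R^2$, the relative kinetic energy tends to $\|\nabla f_a\|^2$ and the Coulomb energy tends to $(f_a,\hat\Phi_af_a)$. The latter follows by dominated convergence from (\ref{coul}) and Lemma~\ref{l:theta}.

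(b) Pass to a subsequence that realizes the lower limit $e$. Take $J_a$ from Lemma~\ref{l:lower} and put $f_a^{\eps,n}(r)=R_n^{n_a/2}(P_aJ_au_n)(R_nr)$. For fixed $\eps$ these functions are supported in a fixed compact subset of $X'_a$, and (\ref{lower}) bounds them in $H^1$. Along a diagonal subsequence they converge in norm, for each $\eps=1/j$, to some $f^\eps\in\cD$ with
\[
(1-\eps)h(f^\eps)\le e+c\eps .
\]
By (\ref{lower}) also $\|(1-P_a)J_au_n\|\le c\sqrt\eps$. Since $u_n=\sum J_a(J_au_n)$, we find
\[
\limsup_n\|u_n-T_{R_n}g^\eps\|\le c\sqrt\eps,\qquad g^\eps_a=J_af_a^\eps .
\]
Hence $g^\eps$ converges to some $f$ as $\eps\to0$, and $u_n\to f$ at scale $R_n$. Moreover $\|f^\eps\|\le\lim\|u_n\|=\|f\|$. From $(1-J_a)^2\le1-J_a^2$ we get
\[
\|f^\eps-g^\eps\|^2\le\|f^\eps\|^2-\|g^\eps\|^2\le\|f\|^2-\|g^\eps\|^2\to0 .
\]
So $f^\eps\to f$, with supports in a fixed annulus. Lower semicontinuity gives $h(f)\le e$.

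(c) Let $Y_n$ be a sequence in the form core of $A$ that is bounded in the form norm. Let $f^n\in\cD$ be represented by $\chi(t)Y_n$, with a fixed non--zero $\chi\in C_0^\infty$. Let $\{e_i\}$ be dense in $\cM$. Choose $R_n\ge n$ so large that the function $u_n$ given by (a) for $f^n$ satisfies $R_n^2\cE(u_n)\le h(f^n)+1$ and $\|u_n-T_{R_n}f^n\|\le1/n$. We also require that $T_{R_n}$ preserve the scalar products of $f^n,e_1,\dots,e_n$ up to $1/n$. By (b), $\|T_{R_n}(f^n-f)\|\to0$ along a subsequence. Then $\limsup\|f^n-e_i\|\le c\|f-e_i\|$ for all $i$, so $f^n\to f$. Thus the form domain of $A$ is compactly embedded.
\end{proof}

Put $H^\eps=H-\eps\ax^{-2}$.

\begin{lemma}\label{l:limit}
Let $R_n\to\infty$, $0\le\eps_n\to\eps<\mu$ and $\rho_0\ge0$. Let $g_n$ vanish for $|x|>R_n$, and let $g_n\to g$ at scale $R_n$. Suppose that for each $\rho>\rho_0$ and large $n$, $\phi_n$ is a solution of $(H^{\eps_n}-E_{thr})\phi_n=R_n^{-2}g_n$ in $|x|>\rho R_n$, with $R_n^2S_{\phi_n}(\rho R_n)$ bounded in $n$. Then along a subsequence
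\[
R_n^2S_{\phi_n}(\rho R_n)\to S(\rho):=\int_{\ln\rho}^\infty\|F(t)\|^2dt\qquad(\rho>\rho_0).
\]
Here $-F''+(A-\eps)F=\Psi$ for $t>\ln\rho_0$, and $\Psi$ represents $|r|^2g$. If $g=0$, then
\begin{equation}\label{series}
S(\rho)=\sum_jc_j\rho^{-2\kappa_j},\qquad c_j\ge0,
\end{equation}
where $\kappa_j>0$ and the $\kappa_j^2$ are the eigenvalues of $A-\eps$.
\end{lemma}
\begin{proof}
For real $\chi\in C_0^\infty(\rho_0,\infty)$, the functions $u_n=\chi(|x|/R_n)\phi_n$ satisfy the hypotheses of Lemma~\ref{l:gamma}(b), by (\ref{ims}). A diagonal subsequence gives a family $f$ on $|r|>\rho_0$ such that $u_n\to\chi f$ for all $\chi$. Lemma~\ref{l:agmon} and (\ref{hardy}) control the tails uniformly. This gives the convergence to $S(\rho)$, with $F$ representing $f$.

Let $\zeta\in\cD$ be supported in $|r|>\rho_0$, and let $\chi=1$ near its support. Let $v_n$ be given by Lemma~\ref{l:gamma}(a) for $\zeta$. The equation for $\phi_n$ shows that
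\[
R_n^2\cE(u_n,v_n)\to l:=\eps(f,\zeta/|r|^2)+(g,\zeta).
\]
Apply Lemma~\ref{l:gamma}(b) to $u_n+zv_n$, $z\in\mathbb C$. The terms $|z|^2h(\zeta)$ cancel, and we find that $\mathrm{Re}\,z[h(\chi f,\zeta)-l]$ is bounded above in $z$. Hence $h(\chi f,\zeta)=l$, which is the weak form of the equation for $F$. If $g=0$, expand $F$ in eigenvectors of $A$. The coefficients are square integrable at $+\infty$, so they are multiples of $e^{-\kappa_jt}$. This gives (\ref{series}).
\end{proof}

By (\ref{hardy}) and the IMS formula there are $L_0,\Lambda,c_0>0$ such that
\[
\cE(u)+\Lambda\|1_Lu\|^2\ge c_0\|u/\ax\|^2
\]
in the sector, for all $L\ge L_0$. For $0\le\eps\le c_0/2$ and $g$ in the sector with $\ax g\in L^2$, the equation
\[
(H^\eps+\Lambda1_L-E_{thr})\phi=g
\]
has a unique solution $\phi=G_{L,\eps}g$, and $\|\phi/\ax\|\le c\|\ax g\|$. It is obtained as the weak limit of the resolvents at energies increasing to $E_{thr}$. Uniqueness follows from (\ref{ims}) with expanding cut--offs.

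Fix $\beta>\sqrt\mu$ such that $A$ has no eigenvalue in $(\mu,\beta^2]$. A solution of $H^\eps\phi=E_{thr}\phi$ in $|x|>R$ is called \emph{slow at $R$} if
\[
S_\phi(2R)>4^{-\beta}S_\phi(R).
\]

\begin{lemma}\label{l:slow}
There are $L_1\ge L_0$ and $\eps_1>0$ such that the following holds for $R\ge L_1$ and $0\le\eps\le\eps_1$.

(a) A solution that is slow at $R$ is slow at $2R$. Consequently $\ax^{\beta-1}\phi\notin L^2$.

(b) If $\mu=1$ and $\eps>0$, a solution that is slow at $R$ is not in $L^2$.

(c) For some $L\ge L_1$ there is $g\in L^2$ in the sector, supported in $|x|\le L$, such that $G_{L,0}\,g$ is slow at $L$.
\end{lemma}
\begin{proof}
(a) Otherwise there are counterexamples $\phi_n$ with $R_n\to\infty$ and $\eps_n\to0$. Normalize them by $R_n^2S_{\phi_n}(R_n)=1$ and apply Lemma~\ref{l:limit} with $\rho_0=1$. The limit (\ref{series}) satisfies
\[
S(1)\le1,\qquad S(2)\ge4^{-\beta},\qquad S(4)\le4^{-\beta}S(2).
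\]
Thus $S(1)S(4)\le S(2)^2$. This is the case of equality in the Schwarz inequality, so only one exponent occurs in (\ref{series}). The same three bounds force it to equal $\beta$. But $\beta^2\notin\sigma(A)$. Iterating, we see that $R^{2\beta}S_\phi(R)$ increases along a dyadic sequence. It would tend to zero if $\ax^{\beta-1}\phi$ were in $L^2$.

(b) Take $\eps_1<1$ so small that $1-\eps$ is the only eigenvalue of $A-\eps$ not exceeding $\beta^2$. If $\phi\in L^2$, then $R^2S_\phi(R)\to0$. So $S_\phi(2R_n)\le S_\phi(R_n)/4$ along a subsequence $R_n$ of the numbers $2^jR$. By (a), for each $i$ and large $n$ we have $S_\phi(2^{-i}R_n)\le4^{\beta i}S_\phi(R_n)$. Normalize as before and apply Lemma~\ref{l:limit} with $\rho_0=0$. We get
\[
S(1)=1,\qquad S(2)\le1/4,\qquad S(2^{-i})\le4^{\beta i}\quad(i\ge1).
\]
The last bound excludes all $\kappa_j>\beta$. Hence $S(2)=4^{-\sqrt{1-\eps}}>1/4$, a contradiction.

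(c) Let $AY=\mu Y$ with $Y\ne0$. Choose $g\in\cM$ so that $\Psi(t)=Y$ on $[-1,0]$ and $\Psi=0$ elsewhere. Put $\phi_R=R^{-2}G_{L_0,0}(1_RT_Rg)$. Then $\|\phi_R/\ax\|\le c/R$. Lemma~\ref{l:limit} applies with $\rho_0=0$, and $S$ is bounded. So $F$ is the square integrable solution of $-F''+AF=\Psi$ on the line. For $t>0$ it is a non--zero multiple of $e^{-\sqrt\mu t}Y$, and therefore $S(4)=4^{-\sqrt\mu}S(2)>0$. Hence for some large $R$ the function $\phi_R$ is slow at $L=2R$. Multiply it by a smooth radial cut--off that vanishes near $|x|\le R$ and equals $1$ near $|x|\ge L$. The product is $G_{L,0}$ applied to an $L^2$ function supported in $|x|\le L$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $s+1<s_1<s'<\sqrt\mu$. By (\ref{hardy}) and admissibility, the hypothesis of Lemma~\ref{l:agmon} holds for $W=W_k$, with one $R$ and all large $k$. Hence $S_{\psi_k}(\rho R)\le c\rho^{-2s_1}$. Summation over dyadic shells bounds $\||x|^s\psi_k\|$. Since $s>0$ is allowed, the sequence does not spread. It is bounded in $H^1$, so it is precompact in $L^2$. The forms converge, and every limit point is therefore an eigenfunction of $H+W_\infty$ with the limiting eigenvalue.
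\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b), (c)]
First let $\mu\le0$. For $\eps>0$ choose $f\in\cD$ with $h(f)<\eps\|f/|r|\|^2$. Lemma~\ref{l:gamma}(a) gives infinitely many disjointly supported functions on which the form of $H^\eps-E_{thr}$ is negative. So $H^\eps$ has infinitely many eigenvalues in the sector, and they accumulate at $E_{thr}$. The eigenfunctions tend to zero weakly, and hence locally in norm. For $\eps=1/k$ pick one with $\|1_k\psi_k\|\le1/2$ and with eigenvalue within $1/k$ of $E_{thr}$. This proves (b) with $W_k=-k^{-1}\ax^{-2}$.

Now let $0<\mu<\infty$. Choose $\beta$ as in Sec.~\ref{s:slow}, with $\beta<1$ if $\mu<1$ and with $\beta<s+1$ in part (c). Take $L$ from Lemma~\ref{l:slow}(c) and write $G_\eps=G_{L,\eps}$. Consider $B_\eps=1_LG_\eps1_L$ on the functions in the sector that are supported in $|x|\le L$. This operator is non--negative and injective. It is compact because (\ref{ims}) bounds $G_\eps g$ in $H^1_{loc}$. It is norm continuous in $\eps$ because $G_\eps-G_0=\eps G_\eps\ax^{-2}G_0$. For $z>0$ put
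\[
H^{\eps,z}=H^\eps+(\Lambda-z)1_L .
\]
Then $G_\eps$ maps $\ker(B_\eps-1/z)$ bijectively onto the solutions of $H^{\eps,z}\phi=E_{thr}\phi$. By the Birman--Schwinger principle \cite{reed}, the number of eigenvalues of $H^{\eps,z}$ below $E_{thr}$ in the sector equals the number of eigenvalues of $B_\eps$ above $1/z$.

Slowness at $L$ is an open condition on $g$, and the eigenvectors of $B_0$ are complete. So $G_0g$ is slow for some finite linear combination $g$ of these eigenvectors. By Lemma~\ref{l:slow}(a), for one of the eigenvectors the corresponding solution of $H^{0,z}\phi=E_{thr}\phi$ satisfies $\ax^{\beta-1}\phi\notin L^2$. If $\mu>1$, then $\phi\in L^2$ by Lemma~\ref{l:agmon}, and (c) is proved. If $\mu<1$, then $\phi\notin L^2$.

If $\mu=1$, choose $b>0$ outside $\sigma(B_0)$ and below the eigenvalues that occur in $g$. For small $\eps$ the spectral projection of $B_\eps$ for $(b,\infty)$ has a constant rank $n$, and it is norm continuous in $\eps$. Let $g_\eps$ be the projection of $g$. For small $\eps>0$ the function $G_\eps g_\eps$ is still slow at $L$. By Lemma~\ref{l:slow}(b) it is not in $L^2$. Hence for some eigenvalue $1/z_\eps>b$, of multiplicity at most $n$, the equation $H^{\eps,z_\eps}\phi=E_{thr}\phi$ has a solution outside $L^2$.

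In both cases we have found pairs $(\eps,z)$ with the following property. The number $1/z$ is an eigenvalue of $B_\eps$ of multiplicity $p\le n$, with $n$ fixed, while the $L^2$ kernel of $H^{\eps,z}-E_{thr}$ in the sector has dimension at most $p-1$. As $z'\downarrow z$, the operator $H^{\eps,z'}$ has $p$ orthonormal eigenfunctions whose eigenvalues tend to $E_{thr}$ from below. Along a subsequence they converge weakly to elements of that kernel. By Bessel's inequality the squared norms of the $p$ limits add up to at most $p-1$. So one limit has squared norm at most $1-1/n$. The convergence is locally strong. Thus for every $k$ there are $z'$ within $1/k$ of $z$ and a normalized eigenfunction $\psi_k$ of $H^{\eps,z'}$ with
\[
\|(1-1_k)\psi_k\|^2\ge1/(2n),
\]
whose eigenvalue is below $E_{thr}$ and within $1/k$ of it. For $\mu<1$ we keep $\eps=0$ and $z$ fixed. For $\mu=1$ we let $\eps=\eps_k\to0$ in such a way that the bounded sequence $z_{\eps_k}$ converges. The perturbation $W_k=(\Lambda-z_k')1_L-\eps_k\ax^{-2}$ is admissible, and $\psi_k$ spreads.
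\end{proof}

\section{Application to Nuclei and to Ground States}

The operators $\hat\Phi_a$ vanish in each of the following cases.
\begin{itemize}
\item All charges $q_i$ are non--negative. Then neutral clusters consist of uncharged particles, and R3 is automatic.
\item The whole system is neutral. Then all clusters of a break--up are neutral, by (\ref{sign}).
\item The ground states of each neutral cluster all have the same parity.
\end{itemize}
In these cases $A$ is computed with spherical harmonics, since the collision sets have codimension three and do not affect the form closure. Let $K_a$ be the least degree of a non--zero homogeneous harmonic polynomial on $X_a$, with values in $\cK_a$, that is allowed by the statistics and the sector. Put $K_a=\infty$ if there is none. Then
\begin{equation}\label{explicit}
\sqrt\mu=\min_{a\ \mathrm{open}}\Bigl(K_a+\frac{3\#a-5}{2}\Bigr).
\end{equation}
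This is at least $3/2$ unless $\#a=2$ and $K_a=0$, in which case it equals $1/2$. Theorem~\ref{th:main} thus takes the following form.

\begin{theorem}\label{th:nucl}
Assume R1--R4 and $\hat\Phi_a=0$ for all open break--ups. The bound states in a sector remain localized under all admissible perturbations if and only if the sector contains no $s$--wave channel of two clusters in their ground states, with total energy $E_{thr}$ and with at least one cluster neutral.
\end{theorem}

This applies to nuclei with Coulomb and spin--dependent short--range forces and with full antisymmetry. As an example take a Borromean nucleus. We mean by this that the break--ups are the decay into a strictly bound core and two neutrons, together with its coarsenings, and that neither two--fragment subsystem has a virtual level. Then R4 holds and $\sqrt\mu=K+2$, where $K$ is the lowest hyperangular momentum allowed in the sector. So every such state is absorbed. Its moments of order $p<2K+2$ stay bounded up to the threshold, and this exponent is optimal. It agrees with the exponent found in \cite{fjr} for a model of three structureless particles.

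In the absence of the Pauli principle the criterion decides the fate of the ground state of the given system, with no perturbation added. For bosonic atoms and molecules with static nuclei the non--existence statement is due to Goto \cite{goto}.

\begin{theorem}\label{th:ground}
Let the particles be spinless and either distinguishable or bosons, and let the $U_{ij}$ be even. Assume R1--R3, and assume that all virtual levels of the clusters of open break--ups are square integrable. Let $\psi_k$ be normalized ground states of $H(Z_k)$ whose energies tend to $E_{thr}$. If some break--up consists of two clusters that both have ground states and at least one of which is neutral, then $E_{thr}$ is not an eigenvalue of $H$, and $\psi_k\to0$ weakly. Otherwise $\psi_k$ does not spread and $E_{thr}$ is an eigenvalue of $H$.
\end{theorem}
\begin{proof}
We take $\mathcal G$ trivial. By continuity $H\ge E_{thr}$. Ground states are unique, continuous and strictly positive \cite{reed,as}, and hence even. So $\hat\Phi_a=0$, and $K_a=0$ whenever $\cK_a\ne0$. By (\ref{explicit}) we have $\mu=1/4$ if a break--up of the stated kind exists, and $\mu\ge4$ otherwise. The same alternative holds for each cluster of an open break--up.

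We show that R4 and $\mu=1/4$ exclude a ground state $\psi$ at $E_{thr}$. Take $\beta<1$ and $L$ as in Lemma~\ref{l:slow}, and put $G=G_{L,0}$. Bounded functions are dense, so $Gg$ is slow for some bounded $g$ supported in $|x|\le L$. Then $Gg\notin L^2$. On the other hand $|g|\le c\,1_L\psi$. The operator $G$ preserves positivity, being a limit of resolvents, and $\psi=\Lambda G(1_L\psi)$. Hence $|Gg|\le c'\psi\in L^2$, a contradiction.

Now R4 follows by induction on the size of a cluster. If its Hardy constant is at least $4$, there is nothing to prove. If it equals $1/4$, the preceding argument applies to the cluster and shows that it has no ground state. By hypothesis it then has no virtual level at all.

Finally, if $\mu\ge4$ we apply Theorem~\ref{th:main}(a). If $\mu=1/4$, there is no ground state at $E_{thr}$. Every weak limit point of $\psi_k$ solves $H\psi=E_{thr}\psi$ and must therefore vanish.
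\end{proof}

\end{document}
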